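\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title[Log canonical centers in smooth varieties]{Log canonical centers in smooth varieties\\ of prime characteristic}
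\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. We construct a log canonical pair on an affine space over $k$ whose only log canonical center is normal, but is not Cohen--Macaulay, does not have rational singularities, and is not log canonical for any boundary. Thus Kawamata's subadjunction theorem fails in every prime characteristic, even on smooth varieties and even after normalizing the center.
\end{abstract}

\maketitle

\section{Introduction}

Many inductive arguments in birational geometry proceed by restricting to a minimal log canonical center. In characteristic zero this works because of Kawamata's subadjunction theorem \cite{Kaw97,Kaw98}. In the form given to it by Fujino and Gongyo \cite{FG}, it says that a minimal log canonical center $W$ of a projective log canonical pair $(X,\Delta)$ is normal, and that
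\[
(K_X+\Delta)|_W\sim_{\bQ}K_W+\Delta_W
\]
for some $\Delta_W\geq 0$ such that $(W,\Delta_W)$ is klt. There is a local version as well. In particular $W$ is Cohen--Macaulay with rational singularities, and it is of Fano type whenever $-(K_X+\Delta)$ is ample.

Parts of this picture survive in characteristic $p>0$. Schwede proved an analogue for centers of $F$-purity \cite{Sch09}. Das and Hacon showed that minimal centers on $\bQ$-factorial klt threefolds are normal for $p>5$, and obtained the formula above when $p$ is large in terms of the coefficients of $\Delta$ \cite{DH}; see also \cite{AP}. They remark that one may expect subadjunction to fail in general. Cascini--Tanaka \cite{CT} and Bernasconi \cite{Ber} later found plt pairs with non-normal centers. However, their ambient varieties are singular, and their centers are divisors, whose normalizations are of klt type by ordinary adjunction.

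Does subadjunction at least control the \emph{normalization} of a minimal center in a \emph{smooth} variety? We show that it does not, for any $p$. The center need not even be of log canonical type, and its discrepancies can be arbitrarily negative.

The closest earlier results concern fibrations. For $p=2,3$, Tanaka constructed Mori fibre spaces whose bases are not klt \cite{Tan}; see also \cite[Example 4.1]{CEKZ}. Bernasconi and Koll\'ar used wild quotients to obtain bases that are not log canonical \cite{BK}. Witaszek showed that the canonical bundle formula can fail when the geometric generic fibre is not log canonical \cite[Example 3.5]{Wit}; compare the positive results of \cite{Ben}. A relative cone over such a fibration is a natural place to look for a bad center, but there is no reason for the cone to be smooth.

We work instead with the equations
\[
b_1x_{i1}^q+b_2x_{i2}^q+b_3x_{i3}^q=0,\qquad i=1,\dots,m,
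\]
where $q$ is a power of $p$. As $q$th powers are additive, these equations are respected by row and column operations on the matrix $(x_{ij})$. Gaussian elimination over a valuation ring then bounds every discrepancy. This is the valuative form of the resolution of determinantal varieties by complete collineations \cite{Vai}; compare Docampo's treatment of determinantal ideals \cite{Doc}.

\begin{MainTheorem}[Corollary \ref{cor.main}]
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $q\geq4$ be a power of $p$.
\begin{enumerate}
\item There is a log canonical pair $(\bA^{3q-1}_k,\Delta)$ with exactly one log canonical place. Its center $W$ is normal but not Cohen--Macaulay, and has a resolution $\pi$ with $R^1\pi_*\cO\neq0$. Moreover, there is a divisor over $W$ whose log discrepancy is at most $3-q$ with respect to every pair $(W,\Delta_W)$. In particular no such pair is log canonical.
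\item There is a log canonical pair $(X,\Delta)$ on $X=\bP^{3q-4}_k\times\bP^2_k$, with $-(K_X+\Delta)$ ample and with exactly one log canonical place. Its center $W$ is smooth, and $-K_W$ is not pseudoeffective.
\end{enumerate}
\end{MainTheorem}

The dimension of these examples grows with $p$. In Section \ref{sec.further} we observe that the displayed subadjunction formula already fails on $\bP^5\times\bP^2$ for every $p$. We do not decide whether the singularities in (1) can occur in a fixed dimension for arbitrarily large $p$.

\section{Background}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective $\bQ$-divisor such that $K_X+\Delta$ is $\bQ$-Cartier. A \emph{divisorial valuation over $X$} is a valuation $v=\ord_E$, where $E$ is a prime divisor on a normal variety $Y$ with a birational morphism $\pi\colon Y\to X$, not necessarily proper. Its \emph{center} is the closure of $\pi(E)$, and its valuation ring is denoted $\cO_v$.

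\begin{definition}
The \emph{log discrepancy} of $v=\ord_E$ is
\[
A_{X,\Delta}(v)=1+\operatorname{coeff}_E\big(K_Y-\pi^*(K_X+\Delta)\big).
\]
The pair is \emph{log canonical} if $A_{X,\Delta}(v)\geq0$ for all $v$, and \emph{klt} if the inequality is always strict. For a log canonical pair, a valuation with $A_{X,\Delta}(v)=0$ is a \emph{log canonical place}, and its center is a \emph{log canonical center}.
\end{definition}

For smooth $X$ we write $A_X=A_{X,0}$, so that $A_X(v)\geq 1$ and $A_{X,\Delta}(v)=A_X(v)-v(\Delta)$. For an ideal $\fa$ we let $v(\fa)$ be the least value of $v$ on $\fa$.

The three lemmas below are standard. We give the short proofs to make clear that neither resolution of singularities nor a Bertini theorem is involved.

\begin{lemma}\label{lem.jacobian}
Let $v$ be a divisorial valuation over $X=\Spec k[x_1,\dots,x_n]$. Suppose that $y_1,\dots,y_n\in k(X)$ satisfy
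\[
dy_1\wedge\dots\wedge dy_n=J\,dx_1\wedge\dots\wedge dx_n
\]
with $J\neq0$. Then $A_X(v)\geq\sum_jv(y_j)-v(J)$.
\end{lemma}

\begin{proof}
Write $v=\ord_E$ with $E\subseteq Y$. Since $k$ is perfect, $Y$ is smooth at the generic point of $E$. Let $s$ be a uniformizer there. Each $dy_j/y_j$ is the sum of $v(y_j)\,ds/s$ and a regular form, so the wedge product of these forms has order at least $-1$ along $E$. That order equals $v(J)-\sum_jv(y_j)+A_X(v)-1$.
\end{proof}

\begin{lemma}\label{lem.divisor}
Let $z$ be a coordinate on an affine space $T$, and let $v$ be a divisorial valuation over $T$ with $A_T(v)=v(z)$. Then $v$ is the order of vanishing along $\{z=0\}$.
\end{lemma}

\begin{proof}
As $v(z)>0$, the center $Z$ of $v$ lies in $\{z=0\}$. If equality holds we are done. Otherwise $Z$ has codimension at least two. At a smooth closed point of $Z$ we may then choose local coordinates $y_1=z,y_2,\dots,y_n$ on $T$ with $y_2$ vanishing on $Z$. Their Jacobian is a unit at the generic point of $Z$. Lemma \ref{lem.jacobian} gives $A_T(v)\geq v(z)+v(y_2)>v(z)$, a contradiction.
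\end{proof}

\begin{lemma}\label{lem.torus}
Let $(X,\Delta)$ be a pair with $X$ smooth, and let $\rho\colon X'\to X$ be a Zariski locally trivial bundle whose fibre is a torus. Suppose $(X',\rho^*\Delta)$ is log canonical with at most one log canonical place. Then the same is true of $(X,\Delta)$.
\end{lemma}

\begin{proof}
For a prime divisor $E\subseteq Y$ over $X$, the prime divisor $E\times_XX'\subseteq Y\times_XX'$ has the same log discrepancy. Its valuation restricts to $\ord_E$ on $k(X)$, so distinct valuations over $X$ give distinct valuations over $X'$.
\end{proof}

\section{Proof of Main Theorem}

Fix a power $q\geq3$ of $p$ and an integer $m$ with $2\leq m\leq q-1$. Let $\widehat X=\bA^{3m}\times\bA^3$ be the space of pairs $(x,b)$, where $x=(x_{ij})$ is an $m\times3$ matrix and $b=(b_1,b_2,b_3)$. Put
\[
f_i=\sum_{j=1}^3b_jx_{ij}^q,\qquad \fa=(f_1,\dots,f_m),\qquad t=1+\frac{2(m-1)}{q}.
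\]
Let $U=\widehat X$ if $m=q-1$, and let $U=\{x\neq0\}$ otherwise. Finally, let $\widehat W\subseteq\widehat X$ be the closure of the set of $(x,b)$ such that $x$ has rank one and all the $f_i$ vanish.

\begin{theorem}\label{thm.inequality}
Let $v$ be a divisorial valuation over $U$, and let $f$ be a nonzero $k$-linear combination of $f_1,\dots,f_m$. Then
\begin{equation}\label{eq.main}
A_{\widehat X}(v)\ \geq\ t\,v(\fa)+\frac{v(f)-v(\fa)}{q}.
\end{equation}
Furthermore, exactly one such $v$ satisfies $A_{\widehat X}(v)=t\,v(\fa)$, and its center in $\widehat X$ is $\widehat W$.
\end{theorem}

The last term of \eqref{eq.main} is nonnegative. It will take the place of Bertini's theorem when we pass from $\fa$ to a divisor.

\begin{proof}
Write $h^{[q]}$ for the matrix obtained by raising each entry of $h$ to the $q$th power. The column $(f_i)$ is $x^{[q]}b$. Hence the action of $G=\GL_m(k)\times\GL_3(k)$ given by
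\[
(g,h)\cdot(x,b)=(gxh^{-1},\,h^{[q]}b)
\]
preserves $U$, $\widehat W$ and the linear span of the $f_i$. In particular we are free to permute rows and columns.

\smallskip
\emph{Step 1: coordinates adapted to $v$.}
After a permutation, $x_{11}$ has the least value among the $x_{ij}$. Set $M_{ij}=x_{ij}-x_{i1}x_{1j}/x_{11}$ for $i,j\geq2$. After a further permutation fixing the first row and column, $M_{22}$ has the least value among the $M_{ij}$. Put $z_1=x_{11}$ and $z_2=M_{22}$. The rows $x_1,\dots,x_m$ of $x$ can be written uniquely as
\begin{equation}\label{eq.rows}
\begin{aligned}
x_1&=z_1(1,w_2,w_3),\\
x_2&=u_2x_1+z_2(0,1,r),\\
x_i&=u_ix_1+s_iz_2(0,1,r)+(0,0,y_i)\qquad(3\leq i\leq m).
\end{aligned}
\end{equation}
By the choice of pivots, the functions $z_1,z_2,w_j,u_i,r,s_i$ and $y_i/z_2$ all lie in $\cO_v$. So do
\[
c_1=b_1+b_2w_2^q+b_3w_3^q,\qquad c_2=b_2+b_3r^q,\qquad c_3=b_3.
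\]
Taking $q$th powers in \eqref{eq.rows} gives
\begin{equation}\label{eq.f}
\begin{aligned}
f_1&=z_1^qc_1,\\
f_2&=u_2^qf_1+z_2^qc_2,\\
f_i&=u_i^qf_1+s_i^qz_2^qc_2+y_i^qc_3\qquad(3\leq i\leq m).
\end{aligned}
\end{equation}
Therefore
\begin{equation}\label{eq.ideal}
\fa\,\cO_v=(z_1^qc_1,\ z_2^qc_2,\ y_3^qc_3,\ \dots,\ y_m^qc_3).
\end{equation}

We refer to the $3m+3$ functions $z_1,z_2,w_j,u_i,r,s_i,y_i,c_j$ as the \emph{new coordinates}. Let $\omega$ be the wedge product of their differentials, and let $\omega_0$ be that of the $dx_{ij}$ and $db_j$. The substitutions $x_{1j}=z_1w_j$ and $x_{i1}=z_1u_i$ contribute $z_1^{m+1}$ to the Jacobian. The substitutions $M_{23}=z_2r$ and $M_{i2}=z_2s_i$ contribute $z_2^{m-1}$. All the remaining ones are unitriangular. Thus
\begin{equation}\label{eq.jacobian}
\omega_0=\pm z_1^{m+1}z_2^{m-1}\,\omega.
\end{equation}

\smallskip
\emph{Step 2: a numerical estimate.}
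Set $a=v(\fa)$, $\delta=a/q$ and $d_j=v(z_j)$, and define
\[
\Phi=a+(m+2-q)d_1+\big(md_2+v(c_2)\big)+\Big(\sum_{i=3}^mv(y_i)+v(c_3)\Big).
\]
We bound the last three summands separately.

First, $(m+2-q)d_1=d_1$. Indeed, either $m=q-1$, or else the center of $v$ meets $\{x\neq0\}$ and then $d_1=0$.

Second, $md_2+v(c_2)\geq m\delta$, and equality forces $d_2=\delta$. This is clear if $d_2\geq\delta$. If $d_2<\delta$, then \eqref{eq.ideal} gives $v(c_2)\geq q(\delta-d_2)$, and so
\[
md_2+v(c_2)\geq m\delta+(q-m)(\delta-d_2)>m\delta.
\]

Third, $\sum_iv(y_i)+v(c_3)\geq(m-2)\delta$. For $m=2$ there is nothing to prove. For $m>2$ put $d_3=\min_iv(y_i)$ and argue as before, using $v(c_3)\geq\max\{0,q(\delta-d_3)\}$.

Adding these up, we obtain
\begin{equation}\label{eq.phi}
\Phi\geq a+(2m-2)\delta=ta,
\end{equation}
and equality forces $d_1=0$ and $d_2=\delta$.

\smallskip
\emph{Step 3: proof of \eqref{eq.main}.}
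Write $f=\sum_i\lambda_i^qf_i$ with $\lambda_i\in k$, and set
\[
\alpha=\lambda_1+\sum_{i\geq2}\lambda_iu_i,
\]
a nonzero element of $\cO_v$. If $\alpha$ is constant, then $v(\alpha)=0$. If not, we replace by $\alpha$ one of the new coordinates $u_i$ that occurs in it. This multiplies $\omega$ by a nonzero constant. In either case, Lemma \ref{lem.jacobian} and \eqref{eq.jacobian} give
\[
A_{\widehat X}(v)\geq(m+2)d_1+md_2+\sum_iv(y_i)+v(c_1)+v(c_2)+v(c_3)+v(\alpha),
\]
where we have discarded some nonnegative terms. Since $v(c_1)\geq a-qd_1$ by \eqref{eq.ideal}, it follows that
\begin{equation}\label{eq.first}
A_{\widehat X}(v)\geq\Phi+v(\alpha).
\end{equation}

Now also replace $c_1$ by $f$. By \eqref{eq.f} we have $\partial f/\partial c_1=\alpha^qz_1^q$, so the wedge product is multiplied by $\alpha^qz_1^q$. In the estimate above, $v(c_1)$ is therefore replaced by $v(f)-qv(\alpha)-qd_1$. This yields
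\begin{equation}\label{eq.second}
A_{\widehat X}(v)\geq\Phi+v(f)-a-(q-1)v(\alpha).
\end{equation}
Adding $q-1$ times \eqref{eq.first} to \eqref{eq.second} gives $qA_{\widehat X}(v)\geq q\Phi+v(f)-a$. Together with \eqref{eq.phi}, this proves \eqref{eq.main}.

\smallskip
\emph{Step 4: the case of equality.}
Let $T$ be the affine space whose coordinates are the new coordinates of Step 1, with $c_1$ replaced by $c_1/z_2^q$ and each $y_i$ replaced by $y_i/z_2$. The $x_{ij}$ and $b_j$ are polynomials in these. By \eqref{eq.jacobian}, the resulting birational morphism $T\to\widehat X$ has Jacobian
\begin{equation}\label{eq.T}
\pm z_1^{m+1}z_2^{q+2m-3}.
\end{equation}
Let $v_0$ be the order of vanishing along $\{z_2=0\}\subseteq T$. Then $A_{\widehat X}(v_0)=q+2m-2=tq$, and $v_0(\fa)=q$ by \eqref{eq.f}. Over $\{x_{11}\neq0\}$, the image of $\{z_2=0\}$ is defined by $M_{ij}=0$ and $c_1=0$. So the center of $v_0$ is $\widehat W$.

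Conversely, suppose that $A_{\widehat X}(v)=ta$. By \eqref{eq.first} and \eqref{eq.phi} we have $d_1=0$ and $d_2=\delta$. Then $v(c_1)\geq a=qd_2$, so all the coordinates of $T$ lie in $\cO_v$. Hence $v$ is a divisorial valuation over $T$, and
\[
A_T(v)=ta-(q+2m-3)\delta=\delta=v(z_2).
\]
Lemma \ref{lem.divisor} shows that $v=v_0$.

We permuted rows and columns in Step 1, so what we have shown is that the valuations achieving equality are the translates of $v_0$ by permutation matrices. They form a finite $G$-set. The group $G$ is generated by conjugates of its diagonal torus, which are divisible groups, so it acts trivially on every finite set. Thus all these translates coincide.
\end{proof}

We next replace the ideal by a divisor and remove the scaling symmetries. Let $N=3q^2$, choose distinct $\theta_1,\dots,\theta_N\in k$, and put
\[
g_l=\sum_{i=1}^m\theta_l^{\,i-1}f_i,\qquad \Delta=\frac tN\sum_{l=1}^N\Div(g_l).
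\]
Each $g_l$ has bidegree $(q,1)$ in $(x,b)$. The same formula therefore defines a divisor, again denoted $\Delta$, on each of
\[
X_{\mathrm{proj}}=\bP^{3m-1}\times\bP^2,\qquad X_{\mathrm{aff}}=\bA^{3m}\times\bA^2=\{b_3=1\}\subseteq\widehat X.
\]
Let $W_{\mathrm{proj}}$ and $W_{\mathrm{aff}}$ be the subvarieties corresponding to $\widehat W$.

\begin{lemma}\label{lem.pairs}
The pair $(X_{\mathrm{proj}},\Delta)$ is log canonical with exactly one log canonical place, whose center is $W_{\mathrm{proj}}$. If $m=q-1$, the same holds for $(X_{\mathrm{aff}},\Delta)$ and $W_{\mathrm{aff}}$.
\end{lemma}

\begin{proof}
Let $v$ be a divisorial valuation over $U$ and set $\epsilon=A_{\widehat X}(v)-t\,v(\fa)\geq0$. By the Vandermonde determinant, any $m$ of the $g_l$ generate $\fa$. So $v(g_l)>v(\fa)$ for at most $m-1$ indices $l$, and for these \eqref{eq.main} gives $v(g_l)-v(\fa)\leq q\epsilon$. Hence
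\[
\epsilon\ \geq\ A_{U,\Delta}(v)\ \geq\ \Big(1-\frac{tq(m-1)}{N}\Big)\epsilon.
\]
The factor in parentheses is positive, since $tq(m-1)=(q+2m-2)(m-1)<3q^2$. By Theorem \ref{thm.inequality}, $(U,\Delta)$ is log canonical with exactly one log canonical place.

Apply Lemma \ref{lem.torus} to the torus bundles
\[
\{x\neq0,\ b\neq0\}\to X_{\mathrm{proj}},\qquad \{b_3\neq0\}\to X_{\mathrm{aff}},
\]
the second only for $m=q-1$. Their total spaces are open in $U$. We conclude that both pairs are log canonical with at most one log canonical place.

To exhibit that place, recall that $c_3=b_3$ and $z_1=x_{11}$. Setting $c_3=1$ in $T\to\widehat X$ gives a birational morphism to $X_{\mathrm{aff}}$. Setting $c_3=z_1=1$ gives one to a standard chart of $X_{\mathrm{proj}}$. In each case the Jacobian is still given by \eqref{eq.T}. The divisor $\{z_2=0\}$ thus has log discrepancy $tq$ over the ambient variety, while $\Delta$ has order at least $tq$ along it. It is therefore a log canonical place, and its center is as claimed.
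\end{proof}

It remains to understand the centers. Let
\[
H=\{b_1\eta_1^q+b_2\eta_2^q+b_3\eta_3^q=0\}\subseteq\bP^2_\eta\times\bP^2_b.
\]
This is a $\bP^1$-bundle over $\bP^2_\eta$, and so a smooth threefold. It is one of the well-known homogeneous varieties with non-reduced stabilizer; see \cite{Tot} for other uses of such varieties. A matrix of rank one has the form $x_{ij}=\xi_i\eta_j$, so the Segre embedding identifies
\[
W_{\mathrm{proj}}=\bP^{m-1}_\xi\times H.
\]
We write $(n_1,n_2,n_3)$ for the restriction to $W_{\mathrm{proj}}$ of the $\bQ$-divisor class of that multidegree on $\bP^{m-1}_\xi\times\bP^2_\eta\times\bP^2_b$. By adjunction,
\begin{equation}\label{eq.canonical}
K_{W_{\mathrm{proj}}}=(-m,\ q-3,\ -2).
\end{equation}

For closed points $\xi$ and $b$, the variety $W_{\mathrm{proj}}$ contains the line
\[
\ell_{\xi,b}=\{\xi\}\times\Big\{\sum_jb_j^{1/q}\eta_j=0\Big\}\times\{b\}.
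\]
Every closed point lies on such a line, and $(n_1,n_2,n_3)\cdot\ell_{\xi,b}=n_2$.

\begin{lemma}\label{lem.psef}
If $n_2<0$, then the class $(n_1,n_2,n_3)$ is not pseudoeffective.
\end{lemma}

\begin{proof}
Otherwise $(n_1+\epsilon,n_2+\epsilon,n_3+\epsilon)$ is represented by an effective $\bQ$-divisor for every rational $\epsilon>0$. Intersecting with a line $\ell_{\xi,b}$ not contained in its support gives $n_2+\epsilon\geq0$ for all such $\epsilon$.
\end{proof}

\begin{lemma}\label{lem.cone}
Let $m=q-1$ and $W=W_{\mathrm{aff}}$. Then $W$ is normal of dimension $q+2$ and is not Cohen--Macaulay. It has a resolution $\pi\colon\widetilde W\to W$ with a single exceptional divisor $E$, such that $R^1\pi_*\cO_{\widetilde W}\neq0$ and
\[
A_{W,\Delta_W}(\ord_E)\leq3-q
\]
for every pair $(W,\Delta_W)$.
\end{lemma}

\begin{proof}
Put $S_0=k[b_1,b_2]$ and
\[
B=S_0[\eta_1,\eta_2,\eta_3]/(b_1\eta_1^q+b_2\eta_2^q+\eta_3^q),
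\]
graded by degree in $\eta$. This is a connected hypersurface of dimension four. Differentiating with respect to $b_1$ and $b_2$ shows that its singular locus is the plane $\eta=0$. So $B$ is a normal domain by Serre's criterion.

The coordinate ring of $W$ is the image of $S_0[x_{ij}]$ in $B[\xi_1,\dots,\xi_m]$ under $x_{ij}\mapsto\xi_i\eta_j$, namely
\[
S=\bigoplus_{d\geq0}k[\xi]_d\otimes_kB_d.
\]
This is the degree zero part of the normal domain $B[\xi]$ for the grading with $\deg\xi_i=1$ and $\deg\eta_j=-1$. Hence $S$ is normal.

Let $H^\circ=H\cap\{b_3\neq0\}$. Then $V=\Proj S=\bP^{m-1}\times H^\circ$ is an open subset of $W_{\mathrm{proj}}$, and $L=\cO_V(1)$ has class $(1,1,0)$. Since $S$ is generated over $S_0$ in degree one, the blowup of the vertex $Z=\Spec S_0\subseteq W$ is
\[
\pi\colon\widetilde W=\Spec_V\bigoplus_{d\geq0}L^d\longrightarrow W.
\]
This is a resolution. Its exceptional divisor is the zero section $E\cong V$, and $\cO(E)|_E=L^{-1}$. In particular $\dim W=m+3=q+2$, and $Z$ has codimension $q$.

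Let $(W,\Delta_W)$ be a pair, let $\widetilde\Delta$ be the strict transform of $\Delta_W$, and put $\gamma=A_{W,\Delta_W}(\ord_E)$. Then
\[
K_{\widetilde W}+E+\widetilde\Delta=\pi^*(K_W+\Delta_W)+\gamma E.
\]
Choose a line $\ell=\ell_{\xi,b}\subseteq E$ that is not contained in the support of $\widetilde\Delta$. It is contracted by $\pi$, and $E\cdot\ell=-1$. Moreover $(K_{\widetilde W}+E)\cdot\ell=K_V\cdot\ell=q-3$ by \eqref{eq.canonical}. Therefore
\[
-\gamma=q-3+\widetilde\Delta\cdot\ell\geq q-3.
\]

Finally we compute cohomology. As $H^\circ$ is a hypersurface of degree $q$ in $\bP^2_{S_0}$, we have
\[
H^1(V,\cO_V)=H^1(H^\circ,\cO_{H^\circ})\cong H^2\big(\bP^2_{S_0},\cO(-q)\big).
\]
This is a free $S_0$-module of rank $\binom{q-1}{2}>0$. It is the degree zero part of both
\[
H^1(\widetilde W,\cO)=\bigoplus_{d\geq0}H^1(V,L^d)
\]
and
\[
H^2_{S_+}(S)=H^1(W\setminus Z,\cO)=\bigoplus_{d\in\bZ}H^1(V,L^d).
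\]
The first formula shows that $R^1\pi_*\cO_{\widetilde W}\neq0$. In the second, the annihilator of a nonzero element of degree zero is a homogeneous ideal meeting $S_0$ in zero, and so lies in $S_+$. Thus $H^2_{S_+}(S)$ remains nonzero after localizing at $S_+$. The local ring of $W$ at the generic point of $Z$ therefore has depth at most two, while its dimension is $q\geq3$.
\end{proof}

\begin{corollary}\label{cor.main}
Let $q\geq4$ and $m=q-1$. Then $(X_{\mathrm{aff}},\Delta)$ and $(X_{\mathrm{proj}},\Delta)$ have the properties in parts \textup{(1)} and \textup{(2)} of the Main Theorem, respectively.
\end{corollary}

\begin{proof}
We have $X_{\mathrm{aff}}=\bA^{3q-1}$, and part (1) follows from Lemmas \ref{lem.pairs} and \ref{lem.cone}.

On $X_{\mathrm{proj}}=\bP^{3q-4}\times\bP^2$, the divisor $\Delta$ has bidegree $(tq,t)=(3q-4,\,3-4/q)$. So $-(K_{X_{\mathrm{proj}}}+\Delta)$ has bidegree $(1,4/q)$ and is ample. By Lemma \ref{lem.pairs}, the center of the unique log canonical place is the smooth variety $\bP^{q-2}\times H$. Its anticanonical class is $(q-1,\,3-q,\,2)$ by \eqref{eq.canonical}, and this is not pseudoeffective by Lemma \ref{lem.psef}.
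\end{proof}

\begin{remark}
For $p=q=3$ and $m=2$, the same lemmas give a log canonical pair on $\bA^8$ whose only center is a normal fivefold that is neither Cohen--Macaulay nor of klt type.
\end{remark}

\section{Further questions and examples}\label{sec.further}

We needed $m=q-1$ only to control the pair along $x=0$, or in the projective case to make it log Fano. Keeping $m$ small gives examples of bounded dimension.

Take $m=2$ and any power $q\geq3$ of $p$. By Lemma \ref{lem.pairs} we get a log canonical pair on $X=\bP^5\times\bP^2$ whose only center is the smooth fourfold $W=\bP^1\times H$. The class $K_X+\Delta$ has bidegree $(q-4,\,2/q-2)$, so \eqref{eq.canonical} gives
\[
(K_X+\Delta)|_W-K_W=(q-2,\ -1,\ 2/q).
\]
This is not pseudoeffective, by Lemma \ref{lem.psef}. Hence in every characteristic $p$ there is no $\Delta_W\geq0$ with $(K_X+\Delta)|_W\equiv K_W+\Delta_W$. The same is true after adding a sufficiently small ample divisor to $\Delta$, as is allowed in \cite{Kaw98}. In this example, however, the center has no singularities at all.

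\begin{question}[Fixing the dimension]
Given $n$, is there a bound $p(n)$ such that, for $p>p(n)$, every minimal log canonical center of a log canonical pair on a smooth $n$-fold has normalization of klt type?
\end{question}

Taking $q=p\geq5$ in the Main Theorem gives a counterexample whenever $n\geq3p-1$, after multiplying by an affine space. Any such bound must therefore grow at least linearly with $n$.

The variety $W$ of Lemma \ref{lem.cone} is not $\bQ$-Gorenstein. If it were, we could take $\Delta_W=0$ in that proof. The lines $\ell_{\xi,b}$ would then give $\gamma=3-q$, whereas lines in the factor $\bP^{m-1}$ would give $\gamma=q-1$. Our construction depends on this factor, along which $K_V$ is negative.

\begin{question}[$\bQ$-Gorenstein centers]
Let $W$ be a normal $\bQ$-Gorenstein minimal log canonical center of a log canonical pair on a smooth variety in characteristic $p$. Must $W$ be klt?
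\end{question}

\end{document}
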